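\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\gL}{\Lambda}
\newcommand{\gl}{\lambda}
\newcommand{\ga}{\alpha}
\newcommand{\gt}{\theta}
\newcommand{\ee}{\varepsilon}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\nab}{\mathbin{\nabla}}
\newcommand{\Del}{\mathbin{\Delta}}

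\title[Reality and extended $T$-systems]{Reality of simple modules and\\ extended $T$-systems in arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naoi gave a sufficient condition for the head of a tensor product of affine cuspidal modules to satisfy an extended $T$-system relation. We show that the relevant condition is reality. For a simple module over an untwisted quantum affine algebra whose Drinfeld polynomials have no multiple zeros, we prove that being real, being a cluster monomial and being rigid are equivalent. We deduce the relation for all minimal affinizations of types $C_n$ and $F_4$, and determine the real ones among the regular minimal affinizations of type $D_n$. In types $D_n$ $(n\geq5)$ and $E$ there are minimal affinizations which are not real and for which the relation fails. Thus the problem of Mukhin and Young has a negative answer in these types.
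\end{abstract}

\maketitle

\section{Introduction}

The Kirillov--Reshetikhin modules over a quantum affine algebra $U_q'(\fg)$ obey a family of three-term identities, the $T$-system \cite{Nak,H}. Each identity has the shape
\begin{equation}\label{eq:rel}
 [L][R]=[T][B]+[K],\qquad\text{with $T\otimes B$ and $K$ simple.}
\end{equation}
Here $L$ and $R$ are obtained from the simple module $T$ by deleting the last and the first zero of its Drinfeld polynomials respectively, and $B$ by deleting both.

Mukhin and Young \cite{MY} proved \eqref{eq:rel} for prime snake modules of types $A$ and $B$, and named the resulting recursions \emph{extended $T$-systems}. They asked for such systems in every type, containing all minimal affinizations. Systems of types $G_2$ and $C_3$ were found in \cite{LiM,Li}, and further relations in type $A$ in \cite{Bi}.

Building on \cite{KKOP3}, Naoi \cite{N1} approached the problem through the affine cuspidal modules $S_k$ $(k\in\Z)$ attached to a strong duality datum $\cD$ and a reduced word $\bm i$. Given $k_1<\dots<k_p$ with $p\geq2$, put $\bS[a,b]=\hd(S_{k_a}\otimes\dots\otimes S_{k_b})$ and
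\begin{equation}\label{eq:TLRB}
 T=\bS[1,p],\quad L=\bS[1,p-1],\quad R=\bS[2,p],\quad B=\bS[2,p-1].
\end{equation}
His Theorem A gives an exact sequence lifting \eqref{eq:rel} under the hypothesis
\begin{equation}\label{eq:Naoi}
 \fd(S_{k_a},\bS[a+1,b])=\fd(\bS[a,b-1],S_{k_b})=1\qquad\text{for all }a<b,
\end{equation}
which he verified for prime snakes when $\cD$ is of type $A$. Condition \eqref{eq:Naoi} implies that $T$ is real. It is strictly stronger, and already fails for a real minimal affinization of type $D_4$ (Example \ref{Ex:D4}). Our first result replaces it by reality.

\begin{ThmA}[Theorems \ref{Thm:real} and \ref{Thm:kernel}]
Let $(\cD,\bm i)$ be arbitrary.
\begin{itemize}
\item[(i)] $T$ is real if and only if $L$ and $R$ are real and $\fd(L,R)\leq1$. In this case either $L\otimes R\cong T\otimes B$, or there is an exact sequence
\begin{equation}\label{eq:ses}
 0\to K\to L\otimes R\to T\otimes B\to0
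\end{equation}
in which $K$ and $T\otimes B$ are real simple modules.
\item[(ii)] If $T$ is real and $\fd(S_{k_a},S_{k_{a+1}})>0$ for all $a$, then \eqref{eq:ses} holds with
$K\cong\hd\big(\bigotimes_{a=1}^{p-1}(S_{k_a}\Del S_{k_{a+1}})\big)$.
\end{itemize}
\end{ThmA}

Here $M\Del N$ is the socle of $M\otimes N$. To use the theorem one has to decide reality, which we do when the $S_k$ are fundamental modules. Let $V(m)$ be the simple module with highest monomial $m$ in the Hernandez--Leclerc category $\scC^0_\fg$. It is called \emph{reachable} if its class is a cluster monomial. \emph{Rigidity} of $m$ is a rank condition on matrices over the generalized preprojective algebra, recalled in Section \ref{Sec:Pi}.

\begin{ThmB}[Theorem \ref{Thm:mf}]
Let $\fg$ be untwisted, and let $m$ be a product of $p$ distinct variables $Y_{i,t}$. Then
\[ V(m)\text{ is real}\iff V(m)\text{ is reachable}\iff m\text{ is rigid}. \]
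If $T=V(m)$ is real and prime and $p\geq2$, then \eqref{eq:ses} holds.
\end{ThmB}

The first equivalence is the conjecture of Hernandez and Leclerc \cite{HL1,HL2} for multiplicity-free monomials. Earlier cases of that conjecture include snake modules \cite{DLL1} and categories of acyclic cluster type \cite{Sa}. The equivalence of reality and rigidity is a form of a conjecture of Geiss, Leclerc and Schr\"oer (see \cite{GS}). Lapid and M\'inguez \cite{LM} proved it for regular multisegments in type $A$, and Lapid \cite{La} recently gave an algorithm testing rigidity of multiplicity-free representations of Dynkin quivers.

We then turn to minimal affinizations of a highest weight $\gl=\sum\gl_i\varpi_i$. We assume that $\gl$ is \emph{regular}, which is the range of the classification of Chari and Pressley. This is a restriction only in types $D$ and $E$. Such a module is described by $\gl$ and an orientation of a Dynkin subdiagram (Subsection \ref{Sub:minaff}).

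\begin{ThmC}[Theorems \ref{Thm:linear}, \ref{Thm:D}, \ref{Thm:fail} and Proposition \ref{Prop:minaff}]
Let $T$ be a minimal affinization of a regular weight $\gl$.
\begin{itemize}
\item[(i)] In types $A_n,B_n,C_n,F_4,G_2$ the module $T$ is real.
\item[(ii)] In type $D_n$ the module $T$ is real, with exactly the following exceptions. Up to reversing all arrows and exchanging $n-1$ with $n$, the orientation is induced by $1\to2\to\dots\to n-2\to n$ and $n-1\to n-2$, and
\begin{equation}\label{eq:bad}
 \gl_{n-2}\geq2,\quad \gl_n\geq2,\quad \gl_{n-3}+2\leq\gl_{n-1}\leq\gl_1+\dots+\gl_{n-3}-2 .
\end{equation}
\item[(iii)] In every type, if $T$ is real and $\sum\gl_i\geq2$, then $T$ is reachable and \eqref{eq:ses} holds.
\item[(iv)] In each of the types $D_n$ $(n\geq5)$, $E_6$, $E_7$, $E_8$, one can choose $T$ so that $[L][R]-[T][B]$ is neither zero nor the class of a simple module.
\end{itemize}
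\end{ThmC}

By (iv), no system of relations \eqref{eq:rel} covers all minimal affinizations in these types. An explicit counterexample in type $D_5$ is given by the monomial
\begin{equation}\label{eq:D5}
 Y_{1,-10}Y_{1,-8}Y_{1,-6}Y_{1,-4}\;Y_{4,-5}Y_{4,-3}\;Y_{3,0}Y_{3,2}\;Y_{5,5}Y_{5,7}.
\end{equation}
Reachability of minimal affinizations was known in types $A$, $B$ and $G_2$ \cite{ZDLL,QL}, and for certain families in types $C_n$ and $F_4$ \cite{FLL,DLL2}. Generalized preprojective algebras are applied to minimal affinizations for a different purpose in \cite{N2}.

Two questions remain. In type $E$ we give a finite test for reality (Proposition \ref{Prop:test}), but do not list its outcome for every $\gl$. Also, we do not claim that the relations close up when they are applied repeatedly to the prime factors of $K$.

The proof of Theorem A uses only R-matrix invariants, as do those of \cite{KKOP3,N1}. Its starting point is that a real $T$ strongly commutes with $R$. This also places $T$ in a Bongartz completion of $R$ in the sense of \cite{CGY}, which gives reachability by induction. (Multiplying by a large power of a cluster monomial in this way is close to Qin's freezing operators \cite{Qin}.) The link with rigidity uses a recent formula of Cao, Fujita and Murakami \cite{CFM}. Theorem C then becomes a computation with paths.

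Sections \ref{Sec:QAA} and \ref{Sec:Pi} collect the known results that we use. Theorem A is proved in Section \ref{Sec:ses} and Theorem B in Section \ref{Sec:mf}. Minimal affinizations supported on a path are treated in Section \ref{Sec:linear}, and the branched ones and the counterexamples in Section \ref{Sec:branched}.

\section{Preliminaries on quantum affine algebras}\label{Sec:QAA}

\subsection{R-matrices and invariants}

We follow the conventions of \cite[Section 3]{N1}. All modules are finite-dimensional and integrable, $\scD$ is the right dual, and $M\nab N$ is the head of $M\otimes N$. Two simple modules \emph{strongly commute} if their tensor product is simple, and a simple module is \emph{real} if it strongly commutes with itself. The integers $\gL(M,N)$ and $\fd(M,N)\geq0$ are those of \cite{KKOP1}.

\begin{Prop}[{\cite{KKKO}, \cite[Sections 3, 4]{KKOP1}, \cite[Section 2]{KKOP2}, \cite[Section 2]{KKOP3}}]\label{Prop:R}
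Let $M,N,P$ be simple modules. In {\rm(ii)--(vi)} assume that $M$ is real.
\begin{itemize}
\item[(i)] $2\fd(M,N)=\gL(M,N)+\gL(N,M)=2\fd(\scD M,\scD N)$. A composition factor $S$ of $N\otimes P$ satisfies $\gL(M,S)\leq\gL(M,N)+\gL(M,P)$, and likewise for $\fd$.
\item[(ii)] $M\nab N\cong N\Del M$ and $N\nab M\cong M\Del N$ are simple, and
\[ (M\nab N)\nab\scD M\cong N\cong\scD^{-1}M\nab(N\nab M). \]
The module $M\otimes N$ is simple if and only if $\fd(M,N)=0$.
\item[(iii)] $\gL(N\nab M,M)=\gL(N,M)$ and $\gL(M,M\nab N)=\gL(M,N)$. Every composition factor $S\not\cong M\nab N$ of $M\otimes N$ satisfies $\gL(M,S)<\gL(M,N)$.
\item[(iv)] If $\fd(M,N)=1$, there is an exact sequence $0\to N\nab M\to M\otimes N\to M\nab N\to0$.
\item[(v)] If $N$ is real and $\fd(M,N)\leq1$, then $M\nab N$ is real and strongly commutes with $M$ and $N$.
\item[(vi)] If $N$ and $P$ are real and $\fd(\scD M,P)=0$, then $M\otimes N\otimes P$ has a simple head, and
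\[ \gL(M,N\nab P)=\gL(M,N)+\gL(M,P),\quad \gL(M\nab N,P)=\gL(M,P)+\gL(N,P). \]
\item[(vii)] For nonzero homomorphisms $X\to N\otimes P$ and $M\otimes N\to X'$, the composition $M\otimes X\to M\otimes N\otimes P\to X'\otimes P$ is nonzero.
\end{itemize}
\end{Prop}

\subsection{Affine cuspidal modules}

Let $S_k$ $(k\in\Z)$ be the affine cuspidal modules of a pair $(\cD,\bm i)$. For a finitely supported sequence $\bm c=(c_k)$ of nonnegative integers put
\[ \bS(\bm c)=\hd\big(\cdots\otimes S_k^{\otimes c_k}\otimes S_{k+1}^{\otimes c_{k+1}}\otimes\cdots\big). \]
We say that this module is \emph{supported} on $\{k\mid c_k\neq0\}$.

\begin{Prop}[{\cite{KKOP2}, \cite[Subsections 3.3 and 4.2]{N1}}]\label{Prop:cusp}\
\begin{itemize}
\item[(i)] Each $\bS(\bm c)$ is simple. Each $S_k$ is real, $\fd(\scD S_k,S_k)=1$, and $\fd(\scD^rS_j,S_k)=0$ for $j<k$ and $r>0$.
\item[(ii)] If $j<k$ and $\fd(S_j,S_k)>0$, then $S_j\Del S_k\cong\bS(\bm c)$ for some $\bm c$ supported in $[j+1,k-1]$.
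\end{itemize}
\end{Prop}

If the support of $\bm c$ lies strictly to the left of that of $\bm c'$, it follows that
\begin{equation}\label{eq:unmixed}
 \bS(\bm c)\nab\bS(\bm c')\cong\bS(\bm c+\bm c'),\qquad \fd(\scD^r\bS(\bm c),\bS(\bm c'))=0\quad(r>0).
\end{equation}
In every use of Proposition \ref{Prop:R}\,(vi) below, its hypothesis on $\fd$ comes from \eqref{eq:unmixed}.

\subsection{Fundamental modules and cluster monomials}\label{Sub:fund}

Except in Section \ref{Sec:ses}, we assume from now on that $\fg$ is untwisted, with underlying simple Lie algebra $\fg_0$. We write $Y_{i,t}$ for the variable usually denoted by $Y_{i,q^{-t}}$. We take $(\cD,\bm i)$ associated with a $Q$-datum, in such a way that the $S_k$ are the fundamental modules $V(Y_{i,t})$ of $\scC^0_\fg$, listed with $t$ weakly increasing. Then $\bS(\bm c)=V(m)$, where $m$ is the monomial with exponents $\bm c$. If $m$ is multiplicity-free, \eqref{eq:TLRB} defines $L,R,B$ for $T=V(m)$.

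Let $K_{[a,b]}=\Z\big[[S_a],\dots,[S_b]\big]$. This polynomial ring is the Grothendieck ring of the category whose simple objects are the $\bS(\bm c)$ supported in $[a,b]$. Let $\nu$ be the exponent of the lexicographically leading monomial, extended multiplicatively to the fraction field. The unitriangularity theorem of \cite[Section 6]{KKOP2} gives $\nu([\bS(\bm c)])=\bm c$.

Let $(\imath_k)_{k\in\Z}$ be the usual extension of $\bm i$, let $k^+$ be the first index after $k$ with the same letter, and let $\bm e_k$ be the unit vectors.

\begin{Thm}[\cite{KKOP3}]\label{Thm:cluster}
The ring $K_{[a,b]}$ is a skew-symmetric cluster algebra whose frozen variables are not inverted. Its cluster monomials are classes of real simple modules, and remain cluster monomials when $[a,b]$ is enlarged. The frozen variables strongly commute with all simple modules supported in $[a,b]$.

One seed consists of the classes $x_k$ $(k\in[a,b])$ of the simple modules with $\nu(x_k)=\sum_{a\leq l\leq k,\ \imath_l=\imath_k}\bm e_l$, where $x_k$ is frozen if $k^+>b$. For a suitable overall sign of its exchange matrix $(b_{lk})$, the elements $\hat y_k=\prod_lx_l^{b_{lk}}$ satisfy
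\[ \nu(\hat y_k)=-\bm e_k-\bm e_{k^+}+\sum_{k<l<k^+,\ \imath_l\text{ adjacent to }\imath_k}\bm e_l. \]
\end{Thm}

The last formula is read off from the quiver $\mathrm{Q}_{\mathrm{GLS}}$ of \cite{KKOP3}, whose indices run in the opposite direction. A simple module is \emph{reachable} if its class is a cluster monomial of some $K_{[a,b]}$.

We also use restriction to a connected subdiagram $J$ of the Dynkin diagram of $\fg_0$ (see \cite{CP2}). Let $M$ be a module whose weights are all $\leq\mu$. The sum $M_J$ of its weight spaces with weights in $\mu-\sum_{j\in J}\Z_{\geq0}\ga_j$ is a module over the quantum affine algebra of $J$. This operation is exact. It sends $V(m)$ either to zero or to the simple module whose monomial is the $J$-part of $m$. When $\mu$ is taken to be the highest weight, the identity map gives $(M\otimes N)_J\cong M_J\otimes N_J$ for simple $M,N$.

\section{Preliminaries on generalized preprojective algebras}\label{Sec:Pi}

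\subsection{Basic notation}

Let $d_i\in\{1,2,3\}$ be the minimal symmetrizer of $\fg_0$, so that $d_i=1$ for short roots, and put $d_{ij}=\max(d_i,d_j)$. Fix an orientation of the Dynkin diagram. Put $s_{ij}=1$ if $i\to j$ and $s_{ij}=-1$ if $j\to i$.

The algebra $\Pi$ of \cite{GLS2} is generated over $\C$ by the vertex idempotents $e_i$, loops $\ee_i$ of degree $2d_i$, and arrows $\ga_{ij}\in e_i\Pi e_j$ of degree $-d_{ij}$ for adjacent $i,j$. The relations are
\[ \ee_i^{d_{ij}/d_i}\ga_{ij}=\ga_{ij}\ee_j^{d_{ij}/d_j},\qquad
 \sum_{j}s_{ij}\sum_{k+l+1=d_{ij}/d_i}\ee_i^k\ga_{ij}\ga_{ji}\ee_i^l=0 . \]
Paths are read from left to right. Up to rescaling arrows, $\Pi$ is independent of the orientation. Reversal of paths is an anti-automorphism. The algebra $\Pi$ is free of finite rank over the polynomial ring in the central element $\sum_i\ee_i^{\max_jd_j/d_i}$ \cite{GLS2,FM}. Hence its graded pieces are finite-dimensional, and multiplication by $\ee_i$ is injective on $e_i\Pi$ and on $\Pi e_i$.

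\begin{Lem}\label{Lem:degree}
A path of positive length from $i$ to $j$ lies in $\ee_i\Pi$ if its degree is at least $d_i-d_j$. It lies in $\Pi\ee_j$ if its degree is at least $d_j-d_i$.
\end{Lem}

\begin{proof}
Move the loops as far to the left as the first relation allows. Unless the result begins with $\ee_i$, it is a nonempty product of factors $\ga_{kl}\ee_l^s$ with $s<d_{kl}/d_l$. Such a factor has degree at most $d_{kl}-2d_l<d_k-d_l$. Summing gives a degree less than $d_i-d_j$. The second assertion follows by reversal.
\end{proof}

By an \emph{arm} at a node $o$ we mean a chain of nodes $1,2,\dots,s$ with $d_1=\dots=d_s\geq d_o$, which is joined to the rest of the diagram only by an edge from $s$ to $s+1:=o$.

\begin{Lem}\label{Lem:arm}
Let $i$ be a node of an arm. A path which starts at $i$ and visits $i+1$ lies in $\ga_{i,i+1}\Pi$. A path which ends at $i$ and visits $i+1$ lies in $\Pi\ga_{i+1,i}$.
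\end{Lem}

\begin{proof}
By the relations and induction on $i$, a closed path at $i$ inside $[1,i]$ is a polynomial in $\ee_i$ and $\ga_{i,i+1}\ga_{i+1,i}$. Left multiplication by either element preserves $\ga_{i,i+1}\Pi$. This gives the first assertion, and reversal gives the second.
\end{proof}

\subsection{Rigid matrices}

A \emph{string decomposition} of a dominant monomial $m$ is a finite family of triples $(i_a,\kappa_a,\rho_a)$ with $\rho_a-\kappa_a\in2d_{i_a}\Z_{\geq0}$ such that
\[ m=\prod_aY_{i_a,\kappa_a+d_{i_a}}Y_{i_a,\kappa_a+3d_{i_a}}\cdots Y_{i_a,\rho_a-d_{i_a}}. \]
Empty strings $(\rho_a=\kappa_a)$ are allowed. A \emph{matrix for $m$} is a matrix $f$ with $f_{ab}\in e_{i_a}\Pi e_{i_b}$ homogeneous of degree $\rho_a-\kappa_b$.

Let $f'$ be a matrix for a second monomial, with data $(i'_b,\kappa'_b,\rho'_b)$. Define
\[ E(f,f')=\{w\}\big/\{gf'+fh\}, \]
where $w,g,h$ range over matrices whose $(a,b)$ entries lie in $e_{i_a}\Pi e_{i'_b}$ and have degrees $\rho_a-\kappa'_b$, $\rho_a-\rho'_b$, $\kappa_a-\kappa'_b$ respectively. If $f,f'$ are viewed as two-term complexes of graded projective modules, this is $\operatorname{Hom}(f',f[1])$ in the homotopy category.

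We call $f$ \emph{rigid} if $E(f,f)=0$, and we call $m$ \emph{rigid} if it has a rigid matrix. Rigid matrices form an open set. A rigid complex is determined up to homotopy by its class in the Grothendieck group, and its minimal form has no summand common to both terms \cite{AIR}. Therefore rigidity of $m$ does not depend on the string decomposition. By transposition, it is also unchanged by $Y_{i,t}\mapsto Y_{i,-t}$.

\begin{Thm}[{\cite[Theorem 6.24]{CFM}}]\label{Thm:CFM}
If $V(m)$ and $V(m')$ are reachable, then $m$ and $m'$ are rigid. Rigid matrices $f,f'$ for them satisfy
\[ \fd(V(m),V(m'))=\dim E(f,f')+\dim E(f',f). \]
\end{Thm}

In \cite{CFM} this is stated with injective modules, which give the same matrices, and the two summands are identified with the two pole orders.

\section{Reality and short exact sequences}\label{Sec:ses}

\textit{In this section $\fg$, $\cD$ and $\bm i$ are arbitrary.} We use the notation \eqref{eq:TLRB}, and put $X=S_{k_1}$ and $Z=S_{k_p}$. An empty tensor product is the trivial module. Thus $L\cong X\nab B$, $R\cong B\nab Z$ and $T\cong X\nab R\cong L\nab Z$.

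\subsection{A necessary and sufficient condition}

\begin{Lem}\label{Lem:peel}
If $T$ is real, then $L$ and $R$ are real and strongly commute with $T$.
\end{Lem}

\begin{proof}
We have $\fd(\scD X,T)\leq\fd(\scD X,X)+\fd(\scD X,R)=1$ and $R\cong T\nab\scD X$. So Proposition \ref{Prop:R}\,(v) gives the claim for $R$. For $L$ use $L\cong\scD^{-1}Z\nab T$ in the same way.
\end{proof}

\begin{Lem}\label{Lem:head}
If $L$ and $R$ are real, then $T\otimes B$ is simple and isomorphic to $L\nab R$.
\end{Lem}

\begin{proof}
By Lemma \ref{Lem:peel} applied to $L$ and to $R$, the module $B$ is real and $\fd(L,B)=\fd(R,B)=0$. Proposition \ref{Prop:R}\,(vi) and (iii) give
\begin{align*}
 \gL(T,B)&=\gL(X,B)+\gL(R,B)=\gL(L,B)+\gL(R,B),\\
 \gL(B,T)&=\gL(B,L)+\gL(B,Z)=\gL(B,L)+\gL(B,R).
\end{align*}
Adding these we get $\fd(T,B)=0$, so $T\otimes B$ is simple. As in \cite{N1}, the composition $L\otimes R\hookrightarrow L\otimes Z\otimes B\twoheadrightarrow T\otimes B$ is nonzero by Proposition \ref{Prop:R}\,(vii).
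\end{proof}

\begin{Thm}\label{Thm:real}
$T$ is real if and only if $L$ and $R$ are real and $\fd(L,R)\leq1$. In this case either $L\otimes R\cong T\otimes B$, or \eqref{eq:ses} holds with $K=R\nab L$, and $K$ and $T\otimes B$ are real simple modules.
\end{Thm}

\begin{proof}
If $T$ is real, then so are $L$ and $R$ by Lemma \ref{Lem:peel}, and
\[ \fd(L,R)=\fd(L,T\nab\scD X)\leq\fd(L,T)+\fd(L,\scD X)\leq0+1. \]
Conversely, let $L,R$ be real with $\fd(L,R)\leq1$. By Proposition \ref{Prop:R}\,(v), both $R\nab L$ and $L\nab R\cong T\otimes B$ are real. Hence $T^{\otimes2}\otimes B^{\otimes2}$ is simple, and $T$ is real. The last assertion follows from Proposition \ref{Prop:R}\,(ii) and (iv).
\end{proof}

\subsection{The first term}

\begin{Thm}\label{Thm:kernel}
Assume that $T$ is real and $\fd(S_{k_a},S_{k_{a+1}})>0$ for $1\leq a<p$. Then $\fd(L,R)=1$, and $R\nab L$ is isomorphic to
\[ H_p:=\hd\Big(\bigotimes_{a=1}^{p-1}(S_{k_a}\Del S_{k_{a+1}})\Big), \]
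with the factors in increasing order of $a$.
\end{Thm}

\begin{proof}
By Theorem \ref{Thm:real}, every $\bS[a,b]$ is real and $\fd(S_{k_a},S_{k_{a+1}})=1$. By Proposition \ref{Prop:cusp}\,(ii), $H_p$ is a simple module supported in $[k_1+1,k_p-1]$. We use induction on $p$, the case $p=2$ being clear.

Let $p>2$, and put
\[ Y=S_{k_{p-1}},\quad L'=\bS[1,p-2],\quad B'=\bS[2,p-2],\quad N=Y\Del Z\cong Z\nab Y. \]
The module $N$ is real, strongly commutes with $Y$, and is supported to the right of $B$. The induction hypothesis for $L$ gives $\fd(L',B)=1$ and $B\nab L'\cong H_{p-1}$. Put $S=L'\nab N$. Since $B\otimes L'\otimes N$ has a simple head, we have $B\nab S\cong H_p$.

\smallskip
\noindent\textit{Claim.} $\gL(B,S)=\gL(B,L)+\gL(B,Z)$.
\smallskip

We use Proposition \ref{Prop:R}\,(iii) and (vi). From $L'\cong X\nab B'$ and $B\cong B'\nab Y$ we get $\gL(B',B)=\gL(B',Y)=\gL(B,Y)$ and
\[ \gL(L',B)=\gL(X,B)+\gL(B',B)=\gL(L,B)+\gL(B,Y). \]
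As $\fd(L',B)=1$ and $\fd(L,B)=0$, this reads
\[ \gL(B,L')=\gL(B,L)-\gL(B,Y)+2. \]
Next, $\gL(Y,N)=-\gL(N,Y)=-\gL(Z,Y)=\gL(Y,Z)-2$. Therefore
\begin{align*}
 \gL(B,N)&=\gL(B',N)+\gL(Y,N)=\gL(B',Z)+\gL(B',Y)+\gL(Y,Z)-2\\
 &=\gL(B,Z)+\gL(B,Y)-2 .
\end{align*}
The claim follows from $\gL(B,S)=\gL(B,L')+\gL(B,N)$.

The composition $L'\otimes N\to L'\otimes Y\otimes Z\to L\otimes Z$ is nonzero, so $S$ is a composition factor of $L\otimes Z$. Hence $H_p$ is a composition factor of $B\otimes L\otimes Z\cong L\otimes B\otimes Z$. It is thus a composition factor of $L\otimes Q$ for some composition factor $Q$ of $B\otimes Z$. By the claim,
\[ \gL(B,L)+\gL(B,Z)=\gL(B,H_p)\leq\gL(B,L)+\gL(B,Q). \]
Proposition \ref{Prop:R}\,(iii) forces $Q\cong B\nab Z\cong R$. So $H_p$ is a composition factor of $L\otimes R$.

Finally, $X\cong\scD^{-1}R\nab T$ and \eqref{eq:unmixed} give $1=\fd(\scD X,X)\leq\fd(\scD X,T)$. So $\scD X\otimes T\otimes B$ is not simple, whereas $\scD X\otimes H_p$ is simple by \eqref{eq:unmixed}. Hence $H_p\not\cong T\otimes B$, and Theorem \ref{Thm:real} completes the proof.
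\end{proof}

\section{Modules with multiplicity-free highest monomial}\label{Sec:mf}

We return to the setting of Subsection \ref{Sub:fund}. Let $T=\bS[1,p]=V(m)$, where $m=\prod_{a=1}^pY_{i_a,t_a}$ is a product of distinct variables and $t_1\leq\dots\leq t_p$.

\subsection{Reachability}

\begin{Prop}\label{Prop:reach}
If $T$ is real, then $[T]$ is a cluster monomial of $K_{[k_1,k_p]}$.
\end{Prop}

\begin{proof}
We use induction on $p$, the case $p=1$ being clear. Take the seed of Theorem \ref{Thm:cluster} for $[k_1,k_p]$ as the initial one. It contains $x_{k_1}=[S_{k_1}]$. By Lemma \ref{Lem:peel} and induction, $[R]$ is a cluster monomial. Let $U$ be the set of nonfrozen cluster variables occurring in it.

Write $\equiv$ for congruence modulo the lattice spanned by the values of $\nu$ on frozen variables. Up to a Laurent monomial in frozen variables, a cluster variable $u$ equals $x^{\bm g}F(\hat y)$, where $\bm g$ is its $g$-vector and the polynomial $F$ has constant term $1$ \cite{FZ,DWZ}. All $\nu(\hat y_k)$ are lexicographically negative, so $\nu(u)\equiv\nu(x^{\bm g})$.

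By \cite[Theorem 4.15]{CGY} there is a cluster $\{u_j\}\supseteq U$ in which the $c$-vector of every $u_j\notin U$ is nonnegative. The $c$-vectors of a cluster form the basis dual to its $g$-vectors \cite{NZ}. Consequently
\[ \nu(x_{k_1})\equiv\sum_jn_j\nu(u_j)\qquad\text{with $n_j\in\Z$, and $n_j\geq0$ for }u_j\notin U. \]
(If $x_{k_1}$ is frozen, take all $n_j=0$.) For large $N$, the vector
\[ \nu([T][R]^N)=\nu(x_{k_1})+(N+1)\nu([R]) \]
is therefore congruent to a nonnegative integral combination of the $\nu(u_j)$. Hence there are a monomial $v$ in the frozen variables and a monomial $v'$ in the $u_j$ and the frozen variables such that $\nu([T][R]^Nv)=\nu(v')$.

Both $[T][R]^Nv$ and $v'$ are classes of simple modules, the former by Lemma \ref{Lem:peel} and Theorem \ref{Thm:cluster}. So they are equal, and $[T]$ is a Laurent monomial in the $u_j$ and the frozen variables. Every element of the cluster algebra is a Laurent polynomial in each cluster, with coefficients polynomial in the frozen variables. Applying this to $\{u_j\}$ and to its neighbouring clusters shows that no exponent is negative.
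\end{proof}

\subsection{Rigidity}

We use the string decomposition with $\kappa_a=t_a-d_{i_a}$ and $\rho_a=t_a+d_{i_a}$, and write $\ee$ for the diagonal matrix with entries $\ee_{i_a}$.

\begin{Lem}\label{Lem:matrix}
Assume that $m$ is rigid and $p\geq2$. Then the highest monomials of $L$ and $R$ have rigid matrices $f_L$ and $f_R$ such that $E(f_R,f_L)=0$ and $\dim E(f_L,f_R)\leq1$.
\end{Lem}

\begin{proof}
By Lemma \ref{Lem:degree}, the entries $f_{ab}$ with $a\geq b$ of any matrix for $m$ lie in $\Pi\ee_{i_b}$. Consider the map $(g,u)\mapsto g(\ee+u)$, where $g$ is invertible and $u$ is strictly upper triangular. Its differential at $(1,0)$ is surjective, so its image contains a rigid matrix. Hence there is a rigid $f$ which is upper triangular with diagonal $\ee$. Let $f_L$ and $f_R$ be its submatrices on $[1,p-1]$ and $[2,p]$.

We first show that $E(f,f_R)=0$. Take $w$ with vanishing first column, and write $w=gf+fh$. By Lemma \ref{Lem:degree} and because the variables are distinct, the first column of $h$ equals that of $c\cdot\mathrm{id}+Hf$, where $c\in\C$ and $H$ is supported in the first column. Replace $(g,h)$ by $(g+c+fH,\,h-c-Hf)$. This leaves $w$ unchanged and makes the first column of $h$ zero. The first column of $g$ is then annihilated by $\ee_{i_1}$, so it is zero too. Deleting first columns gives $E(f,f_R)=0$. By the symmetric argument $E(f_L,f)=0$.

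Since $f$ is upper triangular, deleting the first row or the last column of $w$ induces surjections between the spaces $E$. Hence $E(f_R,f_R)=E(f_L,f_L)=E(f_R,f_L)=0$.

Now consider pairs $(g,h)$, with rows indexed by $[1,p]$ and columns by $[2,p]$, such that $gf_R+fh$ has vanishing last row. Since $E(f,f_R)=0$, this space of pairs maps onto $E(f_L,f_R)$. Let $c$ be the coefficient of the trivial path in $g_{pp}$. If $c=0$, then by Lemma \ref{Lem:degree} the last row of $g$ equals that of $fH$ for some $H$. Replacing $(g,h)$ by $(g-fH,\,h+Hf_R)$, we make the last row of $g$ zero, and then that of $h$ is zero. Such a pair maps to $0$ in $E(f_L,f_R)$. The map therefore factors through the linear form $c$, and $\dim E(f_L,f_R)\leq1$.
\end{proof}

\begin{Thm}\label{Thm:mf}
The following are equivalent: {\rm(a)} $T$ is real; {\rm(b)} $T$ is reachable; {\rm(c)} $m$ is rigid. If $T$ is real and prime and $p\geq2$, then \eqref{eq:ses} holds.
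\end{Thm}

\begin{proof}
Proposition \ref{Prop:reach} and Theorem \ref{Thm:CFM} give (a)$\Rightarrow$(b)$\Rightarrow$(c). We prove (c)$\Rightarrow$(a) by induction on $p$, the case $p=1$ being clear. By Lemma \ref{Lem:matrix} and induction, $L$ and $R$ are real, hence reachable. Theorem \ref{Thm:CFM} and Lemma \ref{Lem:matrix} give $\fd(L,R)\leq1$, so $T$ is real by Theorem \ref{Thm:real}.

If $T$ is real and prime, then $[T]$ is a cluster variable. It is therefore irreducible in the polynomial ring $K_{[a,b]}$ for a large interval $[a,b]$ \cite{GLS1}. It involves both $[S_{k_1}]$ and $[S_{k_p}]$, so it divides neither $[L]$ nor $[R]$. Hence $L\otimes R\not\cong T\otimes B$, and Theorem \ref{Thm:real} applies.
\end{proof}

\section{The case of linear orientations}\label{Sec:linear}

\subsection{Minimal affinizations}\label{Sub:minaff}

For a dominant weight $\gl\neq0$ of $\fg_0$, let $\Gamma_\gl$ be the smallest connected subdiagram containing its support. We call $\gl$ \emph{regular} if $\Gamma_\gl$ is a path, or if $\gl$ is nonzero at the trivalent node.

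Let $\Omega$ be an orientation of $\Gamma_\gl$ whose sinks and sources are all end nodes of $\Gamma_\gl$. Choose integers $\kappa_i,\rho_i$ with
\begin{equation}\label{eq:strings}
 \rho_i-\kappa_i=2d_i\gl_i,\qquad\kappa_j=\rho_i+d_{ij}\quad\text{for each arrow }i\to j,
\end{equation}
and let $m(\gl,\Omega)$ be the monomial with string decomposition $(i,\kappa_i,\rho_i)_i$. It is multiplicity-free. For regular $\gl$, the minimal affinizations are exactly the modules $V(m(\gl,\Omega))$, up to a shift of the spectral parameter \cite{C,CP1,CP2}. For irregular weights, which we do not consider, see \cite{MP}. Reversing $\Omega$ amounts to $Y_{i,t}\mapsto Y_{i,-t}$, so it does not affect reality.

\begin{Prop}\label{Prop:minaff}
Let $\gl$ be regular with $\sum\gl_i\geq2$. If $T=V(m(\gl,\Omega))$ is real, then it is reachable, $\fd(L,R)=1$, and \eqref{eq:ses} holds. If moreover $\Gamma_\gl$ is a path, then $K\cong H_p$.
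\end{Prop}

\begin{proof}
Reachability is Theorem \ref{Thm:mf}. Suppose that $\Gamma_\gl$ is a path, and let $Y_{i,t},Y_{j,t'}$ be consecutive variables. The directed path from $i$ to $j$ has degree $(t+d_i)-(t'-d_j)$. It survives in the quotient of $\Pi$ by all loops and all arrows opposite to the orientation, which is a path algebra. So it does not lie in $\ee_i\Pi+\Pi\ee_j$. Theorem \ref{Thm:CFM} gives $\fd(V(Y_{i,t}),V(Y_{j,t'}))>0$, and Theorem \ref{Thm:kernel} applies.

In general, the first and last variables lie at the ends of a directed path $J$. The module $T_J$ is real, so $L_J\otimes R_J$ is not simple by the case just treated. Hence $L\otimes R$ is not simple, and Theorem \ref{Thm:real} applies.
\end{proof}

\subsection{Reality}

\begin{Thm}\label{Thm:linear}
If $\Gamma_\gl$ is a path and $\fg_0$ is not of type $E$, then $V(m(\gl,\Omega))$ is real.
\end{Thm}

\begin{proof}
Extend $\Gamma_\gl$ to a maximal path, using empty strings, and renumber it $1\to2\to\dots\to s$. After reversing $\Omega$ if necessary, we choose a node $o$ as follows.
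\begin{itemize}
\item In type $A$, take $o=1$.
\item In types $B,C,F,G$, the short nodes are $1,\dots,o$.
\item In type $D$, the node $o$ is the trivalent one, and $s=o+1$.
\end{itemize}
The two sides of $o$ are then arms at $o$. Write $\ga_i=\ga_{i,i+1}$ and $\ga_i^*=\ga_{i+1,i}$, with $\ga_0=\ga_s=0$. For $i\neq o$ the relations give $\ga_{i-1}^*\ga_{i-1}=\ga_i\ga_i^*=:\ell_i$.

By Theorem \ref{Thm:mf} it suffices to show that the bidiagonal matrix $f=\sum_i\ee_i^{\gl_i}-\sum_i\ga_i$ is rigid. Let $W_{ij}$ be the part of $e_i\Pi e_j$ of degree $\rho_i-\kappa_j$. The space $E(f,f)$ is spanned by the classes $[w]$ with $w\in W_{ij}$, subject to
\begin{equation}\label{eq:moves}
 [\ee_i^{\gl_i}w]=[\ga_{i-1}w],\qquad[w\ee_j^{\gl_j}]=[w\ga_j].
\end{equation}

\textit{Step 1: reduction to $W_{oo}$.} For $i\geq j$, repeated use of Lemma \ref{Lem:degree} and \eqref{eq:strings} gives $W_{ij}\subseteq\ee_i^{\gl_i}\Pi\cap\Pi\ee_j^{\gl_j}$. Hence
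\[ [W_{ij}]\subseteq[W_{i-1,j}]\cap[W_{i,j+1}]\qquad(i\geq j), \]
where a term with an index outside $[1,s]$ is zero. In particular $[W_{i1}]=0$ for all $i$. For $i<j$, Lemma \ref{Lem:arm} gives $[W_{ij}]\subseteq[W_{i+1,j}]$ if $i<o$, and $[W_{ij}]\subseteq[W_{i,j-1}]$ if $j>o$. Unless $i=j=o$, one of these inclusions decreases $|i-o|+|j-o|$. So $E(f,f)=[W_{oo}]$. This settles the case $o=1$, which covers types $A$, $B$ and $G_2$.

\textit{Step 2: vanishing rules.} Let $o>1$, and let $A$ be the degree zero part of $e_o\Pi e_o$. By Lemma \ref{Lem:degree}, $W_{oo}=A\ee_o^{\gl_o}=\ee_o^{\gl_o}A$. Put
\[ x=\ga_{o-1}^*\ga_{o-1},\quad y=\ga_o\ga_o^*,\quad\xi=\ee_ox,\quad
 \langle g\rangle=[g\ee_o^{\gl_o}]=[g\ga_o]\quad(g\in A). \]
\begin{itemize}
\item[(1)] $\langle\xi^r\rangle=0$ for $r\geq0$. Indeed, by \eqref{eq:moves} this class equals $[\ee_i^{r+\gl_i}\ell_i^r]$ for $i=o-1,\dots,1$ in turn, and $[W_{11}]=0$.
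\item[(2)] If $s=o+1$, then $\langle g\rangle=0$ for $g\in A\cap\Pi y$, because $y\ga_o=\ga_o\ell_s=0$.
\item[(3)] If $o=2$, then $\langle A\xi\rangle=\langle\xi A\rangle=0$. Indeed, $A\xi\ee_2^{\gl_2}\subseteq\Pi\ga_1$ gives $\langle A\xi\rangle\subseteq[W_{21}]=0$. Also $\langle\xi A\rangle=[\ee_2^{\gl_2}\xi A]=[\ga_1\xi A]$, and $\ga_1x=\ell_1\ga_1=0$.
\end{itemize}

\textit{Step 3: the remaining types.} In each case $e_o\Pi e_o$ is generated by $\ee_o$, $x$ and $y$.

In type $C$ we have $y^2=0$ and $x=\ee_oy+y\ee_o$, whence $xy=yx$. In type $D$, when the path contains the long arm, we have $y^2=(x-y)^2=0$, whence $yx=x^2-xy$. In both cases $e_o\Pi e_o=\C[\ee_o,x]+\C[\ee_o,x]y$. So (1) and (2) give $\langle A\rangle=0$.

In type $D$, when the path joins the two short arms, $A$ is generated by $\xi$ and $\ee_oy$. A word in these elements is empty, or ends in $\ee_oy$, or ends in $\xi$. So (1), (2) and (3) give $\langle A\rangle=0$.

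In type $F_4$ we have $o=2$, $s=4$ and $x=\ee_2y+y\ee_2$, and $\ee_2^2$ is central in $e_2\Pi e_2$. A word of degree zero in $\ee_2$ and $y$ is a product of the elements $\eta=\ee_2^2y$ and $\ee_2y\ee_2=\xi-\eta$. To see this, take one factor for each letter $y$, according to the parity of the number of letters $\ee_2$ before it. So $A$ is generated by $\xi$ and $\eta$. By (1) and (3), it remains to consider words $g$ which begin and end with $\eta$. For these $g\ga_2=\ga_2h\ell_3$ with $h\in e_3\Pi e_3$. Since $\ee_3$ is central in $e_3\Pi e_3$,
\[ \langle g\rangle=[\ga_2h\ell_3]=[\ee_3^{\gl_3}h\ell_3]=[h\ell_3\ga_3]=[h\ga_3\ell_4]=0. \qedhere \]
\end{proof}

\section{The case of branched orientations}\label{Sec:branched}

\textit{In this section $\fg_0$ is simply laced.} Then $\Pi=\overline\Pi[\ee]$, where $\overline\Pi$ is the ordinary preprojective algebra and $\ee$ is central.

\subsection{A test for reality}

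Let $\gl$ be regular, with $\Gamma_\gl$ a path or not. Extend $\Omega$ to the whole diagram so that each arm is directed. Index the variables $Y_{i_a,t_a}$ of $m(\gl,\Omega)$ by \emph{points} $a$. Write $a\to b$ if $b$ is the next point after $a$ along a directed path of $\Omega$. Since $\gl$ is regular, the points form a tree. Fix a function $h$ on points with $h(b)=h(a)+1$ whenever $a\to b$.

Grade $\overline\Pi=\bigoplus_{r\geq0}\overline\Pi_r$ by the number of arrows opposite to $\Omega$. Define spaces of matrices indexed by the points:
\[ \cV_r=\bigoplus_{h(b)-h(a)=r}e_{i_a}\overline\Pi_re_{i_b},\qquad
 \cW_r=\bigoplus_{h(b)-h(a)=r+1}e_{i_a}\overline\Pi_re_{i_b}. \]
By \eqref{eq:strings}, $\cV=\bigoplus\cV_r$ consists of all matrices over $\overline\Pi$ whose $(a,b)$ entry has length $t_b-t_a$. The same holds for $\cW=\bigoplus\cW_r$ with length $t_b-t_a-2$. Let $\gt\in\cW_0$ have the directed path from $i_a$ to $i_b$ in each position $a\to b$. Put
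\[ E_r=\cW_r/[\gt,\cV_r], \]
where the bracket is the commutator. Only finitely many $\cW_r$ are nonzero.

\begin{Prop}\label{Prop:test}
$V(m(\gl,\Omega))$ is real if and only if $E_r=0$ for all $r\geq1$.
\end{Prop}

\begin{proof}
Decompose the monomial into single variables. As in the proof of Lemma \ref{Lem:matrix}, if it is rigid then it has a rigid matrix $\ee-\gt'$ with $\gt'\in\cW$. Division by $\ee-\gt'$ identifies $E(\ee-\gt',\ee-\gt')$ with $\cW/[\gt',\cV]$. By Theorem \ref{Thm:mf}, reality is thus equivalent to $[\gt',\cV]=\cW$ for some $\gt'$.

The map $[\gt,\cdot\,]\colon\cV_0\to\cW_0$ is the coboundary map of the tree. It is surjective, and its kernel consists of the scalars. This proves the ``if'' part.

Conversely, suppose that $[\gt',\cV]=\cW$ and that $r\geq1$ is minimal with $E_r\neq0$. The group $\cV^\times$ acts by conjugation on $\cW/\cW_{\geq r}$, and there both $\gt$ and $\gt'$ have open orbits. So we may assume that $\gt'\in\gt+\cW_{\geq r}$. Write any $w\in\cW_r$ as $[\gt',\sum g_s]$ with $g_s\in\cV_s$. In degree $0$ we find that $g_0$ is a scalar. In degree $r$ we then find $w=[\gt,g_r]$. This contradicts $E_r\neq0$.
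\end{proof}

In the next two examples we use the matrix $N_l$ of dimensions of the spaces of paths of length $l$ in $\overline\Pi$. Here $N_0$ is the identity, $N_1$ is the adjacency matrix, and $N_{l+1}=N_1N_l-N_{l-1}$ until this sequence reaches zero.

\begin{Exa}\label{Ex:D4}
In type $D_4$ with trivalent node $2$, the minimal affinization $V(Y_{1,0}Y_{1,2}Y_{2,5})$ is real by Theorem \ref{Thm:linear}. We have $N_0(1,1)=N_3(1,2)=1$ and $N_2(1,1)=N_5(1,2)=0$. Theorem \ref{Thm:CFM} therefore gives $\fd(V(Y_{1,0}),V(Y_{1,2}Y_{2,5}))=2$, so \eqref{eq:Naoi} fails.
\end{Exa}

\begin{Exa}
Theorem \ref{Thm:linear} does not extend to type $E$. In type $E_6$ take the chain $1\to2\to3\to4\to5$, with trivalent node $3$, and $\gl=3(\varpi_1+\varpi_2+\varpi_4+\varpi_5)$. The recursion gives $N_4(1,1)=0$ and $N_5(1,2)=N_4(2,2)=N_6(2,4)=1$. Using the diagram symmetry we get $\dim\cV_2=8$ and $\dim\cW_2=9$. Hence this minimal affinization is not real.
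\end{Exa}

\subsection{Type $D$}

\begin{Thm}\label{Thm:D}
Let $\fg_0$ be of type $D_n$, and let $\gl$ be regular. Then $V(m(\gl,\Omega))$ fails to be real exactly in the case described in Theorem {\rm C\,(ii)}.
\end{Thm}

\begin{proof}
By Theorem \ref{Thm:linear} we may assume that $\Gamma_\gl$ is not a path. Put $o=n-2$. Up to the stated symmetries, two arms point towards $o$, one of them being $\{n-1\}$, and the third points away from $o$. The tree of points consists of the chains
\[ a_k\to\dots\to a_1\to c_0,\qquad b_l\to\dots\to b_1\to c_0,\qquad c_0\to c_1\to\cdots. \]
Here the $b_t$ lie at the node $n-1$, so that $l=\gl_{n-1}$, and $c_0,\dots,c_{\gl_o-1}$ lie at $o$. We take $h(c_0)=0$. Let $x,z,y$ be the cycles of length two at $o$ along the arm of the $a_t$, the arm $\{n-1\}$ and the outgoing arm respectively. Then $x+z=y$.

Write $[w]_{a,b}\in E_r$ for the class of the matrix with the single entry $w$ in position $(a,b)$. It is zero if one of the points does not exist. Inside such a symbol, $\gt$ stands for the directed path with the required ends. The defining relations of $E_r$ are
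\begin{equation}\label{eq:tree}
 \sum_{a'\to a}[\gt g]_{a',b}=\sum_{b\to b'}[g\gt]_{a,b'}\qquad(h(b)-h(a)=r),
\end{equation}
where the right side has at most one term.

\textit{Step 1: generators and relations.} Fix $r\geq1$, and put $A_r=e_o\overline\Pi_re_o$. Consider a class $[w]_{a,b}$. If $h(b)>0$, then by Lemma \ref{Lem:arm} the element $w$ ends with the directed path coming from the predecessor of $b$. So \eqref{eq:tree} moves the class to the preceding column. If $h(b)<0$, then $w$ begins with the directed path leading to the successor of $a$, and this successor is not $c_0$. So \eqref{eq:tree} moves the class to the next column. Hence $E_r$ is spanned by the classes
\[ U(g)=[\gt g]_{a_{r+1},c_0},\qquad U'(g)=[\gt g]_{b_{r+1},c_0}\qquad(g\in A_r). \]

Let $k'$ be the number of points $a_t$ at the node adjacent to $o$. We have:
\begin{itemize}
\item[(1)] $U(x^r)=0$ and $U'(A_{r-1}z)=0$.
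\item[(2)] $U(A_{r-1}z)=0$ if $k\leq l+r$, and $U'(A_{r-1}x)=0$ if $l\leq k'+r$.
\item[(3)] $U(g)=[\gt g\gt]_{a_1,c_r}$ and $U(g)+U'(g)=[g\gt]_{c_{\gl_o-1},c_{\gl_o+r}}$.
\item[(4)] $U(y^r)+U'(y^r)=0$.
\end{itemize}
All of these follow by iterating \eqref{eq:tree}, using that a cycle of length two along an arm can be moved past the arrows of that arm. The classes in (1) move to the positions $(a_{r+1+t},a_t)$ and $(b_{r+1+t},b_t)$ for $t=1,2,\dots$, until the row no longer exists. The classes in (2) move to the positions $(a_{r+1+l},b_l)$ and $(b_{r+1+k'},a_{k'})$, where $a_0=c_0$. For (3), move forward to column $c_r$, apply \eqref{eq:tree} at $(c_0,c_r)$, and continue forward. For (4), continue along the outgoing arm until the column no longer exists.

\textit{Step 2: the long arm is outgoing.} The $a_t$ then lie at the node $n$, and by symmetry we may assume that $k\leq l$. We have $U(A_{r-1}x)=0$ by the symmetric form of (1), and $U(A_{r-1}z)=0$ by (2). So $U=0$. Since $x^2=z^2=0$, the space $A_r$ is spanned by $y^r$ and $y^{r-1}z$. Thus $U'=0$ by (4) and (1). Hence $E_r=0$ for all $r\geq1$.

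\textit{Step 3: the long arm is incoming, and \eqref{eq:bad} fails.} Now $k=\gl_1+\dots+\gl_{n-3}$, $k'=\gl_{n-3}$ and $y\ga_{on}=0$. Since $y^2=z^2=0$, the space $A_r$ is spanned by $x^r$ and $x^{r-1}y=x^r+x^{r-1}z$. By (1) and (3), $E_r$ is spanned by
\[ \omega=U(x^{r-1}y)=U(x^{r-1}z)=-U'(x^{r-1}y)=-U'(x^r). \]
If $\gl_o\leq r$, then $\omega=0$ by the first formula in (3) with $g=x^{r-1}y$. If $\gl_n\leq r$, then $\omega=0$ by the second formula in (3) with $g=x^{r-1}z$. If $k\leq l+r$ or $l\leq k'+r$, then $\omega=0$ by (2). Since \eqref{eq:bad} fails, one of these four cases occurs for every $r\geq1$. So the module is real.

\textit{Step 4: the long arm is incoming, and \eqref{eq:bad} holds.} We construct a nonzero linear form on $E_1$. A path from $i$ to $j$ with exactly one backward step is determined by the edge $e$ of that step, and we denote it by $p_e$. The space $e_i\overline\Pi_1e_j$ is spanned by these paths. Its relations are $\sum_{e\text{ into }v}p_e=\sum_{e\text{ out of }v}p_e$, one for each node $v$ on a directed path from $i$ to $j$.

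Let $e_x,e_z,e_y$ be the edges of the cycles $x,z,y$. For each point $a$, define a function $\phi_a$ on edges by the following table, with value $0$ on all other edges.
\[
\begin{array}{c|cccc}
 i_a&\leq n-3&n-1&n-2&n\\\hline
 \phi_a(e_x)&0&-1&-1&0\\
 \phi_a(e_z)&1&0&1&0\\
 \phi_a(e_y)&1&-1&0&0
\end{array}
\]
Send the path $p_e$ in position $(a,b)$ to $\phi_a(e)$. Each $\phi_a$ respects the relation at every node reachable from $i_a$, except at the node $n$ in the first two columns. In those columns $h(b)\leq1<\gl_o$, so $i_b\neq n$. We thus obtain a linear form on $\cW_1$. It is nonzero in position $(a_2,c_0)$.

It remains to check \eqref{eq:tree} for $g=p_e$ in a position $(a,b)$ with $h(b)=h(a)+1$. If $b$ has no successor, then $i_a=n$ because $\gl_n\geq2$, so $\phi_a=0$. In all cases the required identity is therefore
\[ \sum_{a'\to a}\phi_{a'}(e)=\phi_a(e). \]
By the table it holds for every $e$, except possibly at three points $a$.
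\begin{itemize}
\item If $a=a_k$, then $b=a_{k-1}$ because $k\geq l+2$. So $e\notin\{e_y,e_z\}$, and both sides are zero.
\item If $a=b_l$, then $b=b_{l-1}$ or $b=a_{l-1}$. In the first case $e=e_z$, and both sides are zero. In the second case $i_b\leq n-4$ because $l\geq k'+2$, so there is no path $p_e$.
\item If $a$ is the first point at the node $n$, then $e=e_y$, and both sides are zero.
\end{itemize}
Hence $E_1\neq0$, and the module is not real by Proposition \ref{Prop:test}.
\end{proof}

\subsection{Failure of the three-term relation}

\begin{Thm}\label{Thm:fail}
Let $\fg_0$ be of type $D_n$ with $n\geq5$, or of type $E$. Then there is a minimal affinization $T$ of regular highest weight such that $[L][R]-[T][B]$ is neither zero nor the class of a simple module. In particular, $T$ is not real.
\end{Thm}

\begin{proof}
First let $\fg_0$ be of type $D_5$, and let $T$ have the highest monomial \eqref{eq:D5}. Its weight $(\gl_1,\dots,\gl_5)=(4,0,2,2,2)$ satisfies \eqref{eq:bad}. The modules $L$ and $R$ are minimal affinizations of the weights $(4,0,2,2,1)$ and $(3,0,2,2,2)$, which do not. By Theorem \ref{Thm:D}, $L$ and $R$ are real and $T$ is not. So $d:=\fd(L,R)\geq2$ by Theorem \ref{Thm:real}, and $T\otimes B$ is a simple quotient of $L\otimes R$ by Lemma \ref{Lem:head}. We show that $L\otimes R$ has length at least $3$, using a Jantzen filtration.

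Work over the local ring of the spectral parameter $z$ at $z=1$. Let $\Phi\colon L\otimes R_z\to R_z\otimes L$ be the normalized R-matrix multiplied by its denominator, and let $\Psi$ be the analogous map in the other direction. Both are nonzero at $z=1$, and $\Psi\Phi$ is a unit times $(z-1)^d$. Hence the smallest and largest exponents of the elementary divisors of $\Phi$ are $0$ and $d$. The images in $L\otimes R$ of $\Phi^{-1}\big((z-1)^jR_z\otimes L\big)$ form a filtration by submodules, whose $j$-th quotient is nonzero exactly when $j$ is an exponent.

Let $J=\{1,2,3,5\}$, which is of type $A_4$. Since $\Phi$ preserves weights, its restriction to $L_J\otimes(R_J)_z$ is a direct summand of $\Phi$. This restriction is a multiple of the normalized R-matrix of $L_J$ and $R_J$. By Theorem \ref{Thm:linear} and Proposition \ref{Prop:minaff} we have $\fd(L_J,R_J)=1$. So two consecutive integers occur among the exponents of $\Phi$. As $d\geq2$, there are at least three distinct exponents. Therefore $[L][R]-[T][B]$ is a sum of at least two classes of simple modules.

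In the other types, choose a subdiagram of type $D_5$ and take the same monomial on it. This defines a minimal affinization of a regular weight. Restriction to the subdiagram, with $\mu$ the highest weight of $L\otimes R$, carries $[L][R]-[T][B]$ to the element just considered. It carries each simple module to a simple module or to zero, so the first assertion follows. The last one follows from Theorem \ref{Thm:real}.
\end{proof}

\end{document}
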